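# One more dimension: factoriality and singularities of Lovász–Saks–Schrijver rings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb K$ be a field and let $H=([n],E)$ be a clutter, that is, a hypergraph in which no edge contains another. We assume that $E\neq\emptyset$ and that every edge has at least two vertices. (A one-vertex edge meets no other edge and merely eliminates a variable.) Put

$$f_e^{(d)}=\sum_{\ell=1}^d\prod_{i\in e}y_{i\ell},\qquad L_H(d)=(f_e^{(d)}:e\in E),\qquad R_H(d)=\mathbb K[y_{i\ell}]/L_H(d).$$

We abbreviate "complete intersection" to CI, and write $\operatorname{pmd}(H)$ for the positive matching decomposition number of [CW]. For a graph, $\Delta$ denotes the maximum degree and $k$ the degeneracy.

### Known results

* Conca and Welker [CW, Theorem 1.1] proved for graphs that a prime $L_G(d)$ is a CI, and that $L_G(d+1)$ is prime if $L_G(d)$ is a CI. They also proved that $L_G(d)$ is a radical CI for $d\ge\operatorname{pmd}(G)$ [CW, Theorem 1.3].
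* Gharakhloo and Welker [GW] extended the first theorem to uniform hypergraphs.
* Kapon [Ka] proved that $L_G(d)$ is a CI for $d\geq\Delta+k-1$ and has irreducible zero set for $d\ge\Delta+k$. For symplectic forms, he obtained rational singularities at this threshold for forests, and at a threshold of order $\Delta^4$ in general.
* Tolosa Villarreal [TV] proved strong $F$-regularity, or rational singularities in characteristic $0$, for $d\ge\operatorname{pmd}(G)+k$. She proved factoriality for $d\ge\operatorname{pmd}(G)+k+1$.
* Casabella and Sammartano [CS] determined, in characteristic $\ne2$, when $L_{K_n}(d)$ is a CI and when it is prime. They showed that the ring is then reduced or normal, respectively, and gave a sufficient condition $d\ge D_{\rm UFD}(n)$ for factoriality. This gives bounds asymptotic to $2n$ for all graphs on $n$ vertices.

The preprint [Gr], whose text I have not seen, concerns singularity thresholds for off-diagonal Gram maps. I claim nothing new about rational singularities for complete graphs.

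### New results

**Theorem A.** *Let $H$ be any clutter and $\mathbb K$ any field.*

1. *If $R_H(d)$ is a domain, then it is a CI.*
2. *If $R_H(d)$ is a CI, then $R_H(d+1)$ is a domain.*
3. *If $R_H(d)$ is a domain, then $R_H(d+1)$ is a UFD.*
4. *If $\operatorname{char}\mathbb K=0$ and the log canonical threshold of $L_H(d)$ equals $|E|$, then $R_H(d+1)$ has rational singularities.*
5. *If $H$ is a graph, $\mathbb K$ is $F$-finite of characteristic $p$, and $R_H(d)$ is an $F$-pure CI, then $R_H(d+1)$ is strongly $F$-regular.*

Parts (3)–(5) are new even for graphs. Parts (1) and (2) are new for non-uniform clutters, and settle Questions 9.7 and 9.8 of [CW] in full.

To state explicit bounds, define

$$D(H)=\max_{e\in E}\#\{e'\in E:e'\cap e\ne\emptyset\}.$$

If edges have size at most $r$ and degrees are at most $\Delta$, then $D(H)\le r(\Delta-1)+1$. For a graph, also define

$$\kappa(G)=\min_{\text{vertex orders}}\ \max_{\{i,j\}\in E,\ i<j}\big(\deg i+\#\{h<i:\{h,j\}\in E\}\big).$$

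An order in which each vertex has at most $k$ earlier neighbours shows that $\kappa(G)\le\Delta+k-1$. Let $\tau(H)$ be the minimum of $\operatorname{pmd}(H)$, $D(H)$ and, if $H$ is a graph, $\kappa(H)$.

**Theorem B.** *Over any field, $R_H(d)$ is*

1. *a reduced CI for $d\ge\tau(H)$;*
2. *a normal domain for $d\ge\tau(H)+1$, with rational singularities in characteristic $0$;*
3. *a UFD for $d\ge\tau(H)+2$.*

*All three bounds are sharp for every complete bipartite graph. For a graph $G$ over an $F$-finite field of characteristic $p$, the ring $R_G(d)$ is strongly $F$-regular for $d\ge\operatorname{pmd}(G)+1$.*

For graphs, the resulting lower bounds on $d$ compare as follows.

| Property | [CW], [TV] | This paper |
|---|---|---|
| reduced CI | $\operatorname{pmd}$ | $\min(\operatorname{pmd},\ \Delta+k-1)$ |
| normal; rational singularities | $\operatorname{pmd}+k$ | $\min(\operatorname{pmd}+1,\ \Delta+k)$ |
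| strongly $F$-regular | $\operatorname{pmd}+k$ | $\operatorname{pmd}+1$ |
| UFD | $\operatorname{pmd}+k+1$ | $\min(\operatorname{pmd}+2,\ \Delta+k+1)$ |

The last three rows are strict improvements for every graph containing a cycle. The first row would follow from the conjecture $\operatorname{pmd}\le\Delta+k-1$ of [TV]; we prove it unconditionally.

We also obtain two exact classifications.

**Theorem C.**

1. *Let $\operatorname{char}\mathbb K\ne2$, $n\ge2$ and $\gamma=\max(0,\,n-1-\lceil d/2\rceil)$. Then $R_{K_n}(d)$ is a UFD if and only if $d-n+1-\binom\gamma2\ge2$.*
2. *Over any field, $L_G(4)$ is prime if and only if $G$ has no subgraph isomorphic to $K_{1,4}$, $K_{2,3}$ or the cube.*

Part (1) improves the bound $D_{\rm UFD}(n)$ of [CS] for infinitely many $n$. For example, it applies to $n=\binom{r+1}2+2$ and $d=2(n-r)$ for all $r\ge2$. Part (2) answers Question 9.2 of [CW].

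The main tool is a single integer that detects the CI, domain and UFD properties of each jet scheme, and that increases strictly with $d$.

Throughout, points, dimensions and rational singularities are understood over $\overline{\mathbb K}$, and $\dim\emptyset=-\infty$.

## 2. A numerical criterion

The following lemma is essentially due to Avramov [Av] and Huneke [Hu]. Conca and Welker use versions of (a) and (b). We prove the form we need.

**Lemma 1.** *Let $R$ be an equidimensional Cohen–Macaulay affine $\mathbb K$-algebra, $A$ a $u\times N$ matrix over $R$, and $B=R[x_1,\dots,x_N]/(Ax)$. Put*

$$Z=\{(y,a)\in\operatorname{Spec}R\times(\mathbb A^u\setminus0):aA(y)=0\},$$

*and let $\varepsilon=\dim R-\dim Z$ and $\eta=\dim R+N-u$.*

* (a) *$\dim B=\eta$ if and only if $\varepsilon\ge0$. In that case $B$ is equidimensional and Cohen–Macaulay.*
* (b) *If $R$ is a domain, then $B$ is a domain of dimension $\eta$ if and only if $\varepsilon\ge1$.*
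* (c) *If $R$ is a UFD, then $B$ is a UFD of dimension $\eta$ if and only if $\varepsilon\ge2$.*

*Proof.* Let $\Sigma\subseteq\operatorname{Spec}B$ be the closed set where $\operatorname{rank}A<u$. Over a point of rank $u-c$ with $c\ge1$, the fibres of $\Sigma$ and $Z$ have dimensions $N-u+c$ and $c$. Hence

$$\dim\Sigma=\eta-\varepsilon.$$

The complement of $\Sigma$ is a vector bundle of rank $N-u$ over a possibly empty open subset of $\operatorname{Spec}R$. Every component of $\operatorname{Spec}B$ has dimension at least $\eta$. If $\dim B=\eta$, the $u$ equations are locally a regular sequence. This proves (a).

(b) If $\varepsilon\ge1$, the complement of $\Sigma$ is dense and integral. Since $B$ has no embedded primes, it is a domain. Conversely, if $B$ is a domain of dimension $\eta$, its generic fibre over $R$ has dimension $N-u$. So $\Sigma$ is a proper closed subset, and $\varepsilon\ge1$.

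(c) Suppose $\varepsilon\ge2$. Then $B$ is a domain by (b). For a prime element $\pi\in R$, part (b) also applies over $R/\pi R$, so $\pi$ is prime in $B$. Inverting all such $\pi$ turns $B$ into a polynomial ring over a field. By Nagata's criterion, $B$ is a UFD.

Conversely, suppose $B$ is a UFD of dimension $\eta$. Then $\varepsilon\ge1$. If $\varepsilon=1$, a height-one prime $P$ contains all $u$-minors of $A$. Some such minor is nonzero, so $P$ contains a prime element $\pi$ of $R$. Since $B$ is an $\mathbb N$-graded domain with $B_0=R$, the element $\pi$ is irreducible in $B$. Thus $P=\pi B$, and all $u$-minors lie in $\pi R$. This gives $\dim Z\ge(\dim R-1)+1$, contradicting $\varepsilon=1$. ∎

### Jets

Fix $m\ge1$ and put $\mathcal O=\overline{\mathbb K}[t]/(t^m)$. Substitute $y_{i\ell}=\sum_{j<m}y_{i\ell j}t^j$ into each $f_e^{(d)}$ and take the coefficients of $t^0,\dots,t^{m-1}$. These $m|E|$ homogeneous polynomials define a $\mathbb K$-scheme $X_H^m(d)$. It is the $(m-1)$-st jet scheme of $X_H^1(d)=\operatorname{Spec}R_H(d)$.

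Its points are $n\times d$ matrices $Y$ over $\mathcal O$. We denote their rows by $v_i$ and their columns by $y_{\bullet\ell}$. We call $X_H^m(d)$ a CI if its equations form a regular sequence, that is, if its dimension is $m(nd-|E|)$. For $m=1$ this is the usual notion, because the $f_e^{(d)}$ are minimal generators.

Let $H_i$ be the clutter induced on $[i]$, and let $E_i$ be the set of edges with largest vertex $i$. The equations coming from $E_i$ are linear in $v_i$. For $a\in\mathcal O^{E_i}$ put

$$g_a(z)=\sum_{e\in E_i}a_e\prod_{j\in e\setminus i}z_j .$$

The $\overline{\mathbb K}$-linear combinations of these equations are the forms

$$[t^{m-1}]\sum_{e\in E_i}a_ef_e^{(d)}=[t^{m-1}]\sum_{\ell}y_{i\ell}\,g_a(y_{\bullet\ell}),\tag{1}$$

where $[t^j]$ extracts a coefficient. Such a form vanishes identically in $v_i$ exactly when $g_a(y_{\bullet\ell})=0$ for all $\ell$. So the set $Z$ of Lemma 1 for the step from $H_{i-1}$ to $H_i$ is

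$$Z_i(d)=\{(Y,a):Y\in X^m_{H_{i-1}}(d),\ a\ne0,\ g_a(y_{\bullet\ell})=0\text{ for }\ell=1,\dots,d\}.$$

Define

$$\delta_m(H,d)=\min_i\Big(m\big((i-1)d-|E(H_{i-1})|\big)-\dim Z_i(d)\Big).$$

This integer does not change under field extension.

**Proposition 2.** *The coordinate ring of $X^m_H(d)$ is a CI, a CI domain, or a CI UFD if and only if $\delta_m(H,d)$ is at least $0$, $1$, or $2$, respectively.*

*Proof.* Each property passes from $H_i$ to $H_{i-1}$. Indeed, a subsequence of a homogeneous regular sequence is regular. Also, the ring for $H_{i-1}$ is the degree-zero part of the ring for $H_i$, graded by degree in $v_i$. The degree-zero part of an $\mathbb N$-graded domain or UFD is again a domain or UFD. Now apply Lemma 1 successively for $i=1,\dots,n$. ∎

## 3. Adding a dimension

**Proposition 3.** *For every clutter and all $m,d\ge1$,*

$$\delta_m(H,d+1)\ge\delta_m(H,d)+1.$$

*Proof.* Fix $i$ with $E_i\ne\emptyset$. Let $\mathbb PZ_i(d)$ be the quotient of $Z_i(d)$ by scaling $a$ by $\overline{\mathbb K}^*$. It is closed in the product of an affine space and a projective space. It suffices to show that every irreducible component $C$ of $\mathbb PZ_i(d+1)$ satisfies

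$$\dim C\le\dim\mathbb PZ_i(d)+m(i-1)-1.\tag{2}$$

The multiplicative group acts on $\mathbb PZ_i(d+1)$ by

$$s\cdot\big(Y,[a_e]_e\big)=\big(sY,[s^{1-|e|}a_e]_e\big).$$

The group is connected, so it preserves $C$. Letting $s\to0$, we find a point $(0,[a^0])\in C$. Choose $e\in E_i$ with $a^0_e\ne0$.

Let $z\in\mathcal O^{i-1}$ denote the last column of $Y$. Impose the condition

$$z=s\,\mathbf 1_{e\setminus i}\quad\text{for some }s\in\overline{\mathbb K},$$

where $\mathbf 1_{e\setminus i}$ is the indicator vector. This amounts to $m(i-1)-1$ linear equations. Let $C'$ be the subset of $C$ on which these equations hold and $a_e\ne0$. It contains $(0,[a^0])$, so

$$\dim C'\ge\dim C-m(i-1)+1.$$

Since $H$ is a clutter, on $C'$ we have $0=g_a(z)=a_es^{|e|-1}$. Hence $s=0$ and $z=0$. So $C'$ embeds in $\mathbb PZ_i(d)$, which proves (2). ∎

**Proof of Theorem A(1).** We use induction on $n$; the edgeless case is trivial. The subring $R_{H_{n-1}}(d)$ is a domain, hence a CI. Let $E_n=\{e_1,\dots,e_u\}$, and write the corresponding equations as $Av_n^{\mathsf T}=0$.

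Consider the matrix $Y$ whose $\ell$-th column is $\mathbf 1_{e_\ell\setminus n}$ for $\ell\le\min(u,d)$, and whose other columns vanish. By the clutter property, $Y$ lies on $X^1_{H_{n-1}}(d)$ and $A(Y)$ has rank $\min(u,d)$. So this is the generic rank of $A$.

If $u\ge d$, then $v_n=0$ in the domain $R_H(d)$. This is impossible, since $L_H(d)$ contains no linear form. Thus the generic rank is $u$, and

$$\dim R_H(d)=\dim R_{H_{n-1}}(d)+d-u=nd-|E|.\qquad∎$$

**Proof of Theorem A(2) and A(3).** A CI has $\delta_1\ge0$. By A(1), a domain has $\delta_1\ge1$. Apply Propositions 3 and 2. ∎

The same criterion shows that all three properties of $R_H(d)$ are unaffected by field extension.

**Proof of Theorem A(4).** We use two theorems of Mustață in characteristic $0$.

* The log canonical threshold of $L_H(d)$ is $nd-\sup_m\dim X^m_H(d)/m$ [M2].
* A locally complete intersection variety has rational singularities if and only if all its jet schemes are irreducible [M1].

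By the first, the hypothesis of A(4) says exactly that every $X_H^m(d)$ is a CI. By Propositions 2 and 3, every $X^m_H(d+1)$ is then a geometrically integral CI. The second theorem finishes the proof. ∎

In arbitrary characteristic we have the following substitute.

**Lemma 4.** *If $X^2_H(d)$ is a CI, then $R_H(d)$ is a reduced CI and $R_H(d+1)$ is a normal domain.*

*Proof.* These properties descend from $\overline{\mathbb K}$, so assume $\mathbb K=\overline{\mathbb K}$. The fibres of $X^2\to X^1$ are the Zariski tangent spaces. Hence $\dim X^2\ge2\dim X^1$, and $X^1_H(d)$ is a CI, say of dimension $\eta$.

The preimage in $X^2$ of the singular locus has dimension at least $\dim\operatorname{Sing}X^1+\eta+1$. Since $\dim X^2=2\eta$, the singular locus has positive codimension. A generically reduced CI is reduced.

For $d+1$, both $X^1$ and $X^2$ are integral CIs by Propositions 2 and 3. The preimage of the singular locus is now a proper closed subset of an irreducible scheme. The same count gives codimension at least $2$, and Serre's criterion gives normality. ∎

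## 4. Proof of Theorem A(5)

Let $F$ be the product of the equations of a homogeneous CI $R$, and let $\mathfrak m$ be the ideal of the variables. Below, $q$ is a power of $p$. We use two standard criteria.

* **Fedder [Fe].** $R$ is $F$-pure if and only if $F^{p-1}\notin\mathfrak m^{[p]}$. In that case $F^{q-1}\notin\mathfrak m^{[q]}$ for all $q$.
* **Glassbrenner [Gl].** Suppose $c$ is homogeneous and lies in no minimal prime of $R$. If $R_c$ is strongly $F$-regular and $cF^{q-1}\notin\mathfrak m^{[q]}$ for some $q$, then $R$ is strongly $F$-regular.

As in [TV], we apply the second criterion inductively, deleting one vertex at a time. The new ingredients are the choice of $c$ and Step 2.

Let $G$ be the graph, $U$ the set of neighbours of $n$, and $u=|U|$. Put

$$F_d=\prod_{e}f_e^{(d)},\qquad F'=\prod_{e\not\ni n}f_e^{(d)},\qquad x_\ell=y_{n\ell}\ \ (\ell\le d),\qquad z_i=y_{i,d+1}.$$

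Since $F'$ divides $F_d$, the ring $R_{G-n}(d)$ is an $F$-pure CI. By induction on $n$, the ring $R_{G-n}(d+1)$ is strongly $F$-regular; the edgeless case is trivial. We may assume $u\ge1$.

**Step 1: the choice of $c$.** We have

$$F_d^{p-1}=F'^{\,p-1}\prod_{i\in U}\Big(\sum_{\ell\le d}y_{i\ell}x_\ell\Big)^{p-1}\notin\mathfrak m^{[p]}.$$

So in the product over $U$, some monomial $x^\alpha$ with all $\alpha_\ell<p$ has a coefficient $c$ satisfying

$$cF'^{\,p-1}\notin\mathfrak m^{[p]}.\tag{3}$$

Here $c$ is a homogeneous polynomial over $\mathbb F_p$ in the variables $y_{i\ell}$ with $i\in U$ and $\ell\le d$.

Specialize these variables so that the $u$ linear forms in $x$ become dependent. The product is then a form of degree $u(p-1)$ in at most $u-1$ linear forms. It therefore lies in $(x_1^p,\dots,x_d^p)$, so $c$ vanishes.

Thus the vectors $v_i$, $i\in U$, are independent wherever $c\ne0$. It follows that $\operatorname{Spec}R_G(d+1)_c$ is a vector bundle over $\operatorname{Spec}R_{G-n}(d+1)_c$. Hence it is strongly $F$-regular.

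**Step 2: a partial degeneration.** Give $z_n$ weight $1$, the other $z_i$ weight $-1$, and all remaining variables weight $0$. The highest-weight part of $F_{d+1}$ is

$$F_*=F'\prod_{i\in U}\big(f^{(d)}_{\{i,n\}}+z_iz_n\big).$$

We claim that $cF_*^{q'-1}\notin\mathfrak m^{[q']}$ for some power $q'$ of $p$.

Work in the polynomial ring over $\mathbb F_p$ in all $n(d+1)$ variables. Let $\Phi$ be the linear map sending the monomial with exponent $p\beta+(p-1)\mathbf 1$ to the monomial with exponent $\beta$, and all other monomials to $0$. Then $\Phi(g^ph)=g\Phi(h)$. For $q=p^r$, we have $h\notin\mathfrak m^{[q]}$ if and only if $\Phi^r(wh)\notin\mathfrak m$ for some monomial $w$.

Setting $x=0$ in $cF_*^{p-1}$ gives

$$cF'^{\,p-1}\,z_n^{u(p-1)}\prod_{i\in U}z_i^{p-1}.$$

By (3), $cF_*^{p-1}$ therefore contains a monomial in which every variable other than $z_n$ has exponent less than $p$. So for a suitable monomial $w$, the polynomial $\Phi(wcF_*^{p-1})$ contains a pure power $z_n^N$.

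This polynomial is homogeneous for both degree and weight. The only monomial of degree $N$ and weight $N$ is $z_n^N$. Hence

$$\Phi(wcF_*^{p-1})=\lambda z_n^N,\qquad\lambda\in\mathbb F_p^*.$$

Now $F_*\equiv F_d\pmod{z_n}$, and $F_d$ does not involve $z_n$. So $z_n^NF_*^{q-1}\notin\mathfrak m^{[q]}$ for $q=p^r>N$. For a suitable monomial $w'$ we obtain

$$\Phi^{r+1}\big(w'^{\,p}\,w\,cF_*^{pq-1}\big)=\lambda\,\Phi^r\big(w'z_n^NF_*^{q-1}\big)\notin\mathfrak m .$$

This proves the claim with $q'=pq$.

**Step 3: conclusion.** The ideal $\mathfrak m^{[q']}$ is monomial, and $cF_*^{q'-1}$ is the highest-weight part of $cF_{d+1}^{q'-1}$. Hence $cF_{d+1}^{q'-1}\notin\mathfrak m^{[q']}$. In particular $c\notin L_G(d+1)$. By A(1) and A(2), $R_G(d+1)$ is a CI domain, so Glassbrenner's criterion applies. ∎

## 5. Proof of Theorem B

We show that **$X^m_H(d)$ is a CI for every $m$ when $d\ge\tau(H)$**. Parts (1)–(3) of Theorem B then follow from Lemma 4 and Theorem A. We treat the three bounds in turn, after a lemma.

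**Lemma 5.** *Let $g\in\mathcal O[z_1,\dots,z_s]$ have degree at most one in each variable, and suppose the coefficient of $z_1\cdots z_s$ is a unit. Then $\{g=0\}$ has codimension at least $m$ in $\mathcal O^s$.*

*Proof.* We use induction on $s$, for all $m$ at once. For $s=0$ the set is empty. Otherwise write $g=z_sg'+g''$. For $0\le j\le m$, the locus in $\mathcal O^{s-1}$ where $g'\mathcal O=t^j\mathcal O$ has codimension at least $j$, by induction applied modulo $t^j$. Over each of its points, the set of solutions $z_s$ is empty or has codimension $m-j$. ∎

### 5.1. The case $d\ge\operatorname{pmd}(H)$

By [CW, Lemma 5.5], there is a term order for which the initial terms of the $f_e^{(d)}$ are pairwise coprime squarefree monomials. Choose a weight vector giving the same initial terms, and give $y_{i\ell j}$ the weight of $y_{i\ell}$.

The initial forms of the jet equations are then the jet equations of these monomials. The monomials involve disjoint sets of variables, so by Lemma 5 the initial forms are a regular sequence. Hence so are the jet equations themselves [CW, Proposition 2.4].

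In characteristic $p$, the product $\prod_ef_e^{(d)}$ has squarefree initial term, so $R_H(d)$ is $F$-pure by Fedder's criterion. Theorem A(5) now gives the last assertion of Theorem B.

### 5.2. The case of a graph with $d\ge\kappa(G)$

This extends Kapon's dimension estimate to all jet schemes. Dimensions of $\mathcal O$-modules are taken over $\overline{\mathbb K}$.

Let $N,M\subseteq\mathcal O^d$ be submodules generated by $u\le d$ and $b$ elements, respectively. For $0\le c\le m$ we claim that

$$\dim\{v\in N^\perp:t^{m-c}v\in M\}\le md-\dim N-c(d-u-b).\tag{4}$$

Indeed, $\dim N^\perp=md-\dim N$. By Smith normal form, $N^\perp$ contains a free module $P$ of rank $d-u$. The module $t^{m-c}P$ has dimension $c(d-u)$ and is killed by $t^c$. Since $M$ is a direct sum of at most $b$ cyclic modules, $M\cap t^{m-c}P$ has dimension at most $cb$. So the map $N^\perp\to\mathcal O^d/M$ given by $v\mapsto t^{m-c}v$ has rank at least $c(d-u-b)$. This proves (4).

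Fix a vertex order attaining $\kappa(G)$. For a point of $X_G^m(d)$ and an edge $e=\{i,j\}$ with $i<j$, let $M_e$ be the module generated by the $v_h$ with $h<i$ and $\{h,j\}\in E$. Define $c_e\in\{0,\dots,m\}$ by

$$(M_e+\mathcal Ov_i)/M_e\cong\mathcal O/(t^{m-c_e}).$$

The values $(c_e)$ partition $X_G^m(d)$ into finitely many constructible sets. Fix one of them, and choose $v_1,\dots,v_n$ in order.

Let $N_i$ be the module generated by the vectors at the $u$ earlier neighbours of $i$. Adding its generators one at a time gives

$$\dim N_i=\sum_{\max e=i}(m-c_e).$$

We must have $v_i\in N_i^\perp$. Suppose $i$ has $s\ge1$ later neighbours, and choose among the edges with $\min e=i$ one for which $c_e$ is largest. Then $t^{m-c_e}v_i\in M_e$. The module $M_e$ is generated by $b$ vectors already chosen, and $d-u-b\ge s$ by the definition of $\kappa$. By (4), $v_i$ is confined to a linear space of dimension at most

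$$md-\sum_{\max e=i}(m-c_e)-\sum_{\min e=i}c_e.$$

This bound also holds if $s=0$. When we sum over $i$, every $c_e$ cancels. Each set of the partition therefore has dimension at most $m(nd-|E|)$, as required.

### 5.3. The case $d\ge D(H)$

For $\mu:E\to\{0,\dots,m\}$, put $|\mu|=\sum_e\mu(e)$ and

$$X(\mu)=\{Y\in\mathcal O^{n\times d}:f_e^{(d)}(Y)\equiv0\bmod t^{\mu(e)}\text{ for all }e\}.$$

We prove by induction on $|\mu|$ that $X(\mu)$ has pure codimension $|\mu|$. The constant function $\mu=m$ gives the assertion.

The case $\mu=0$ is clear. The codimension does not depend on $m\ge\max\mu$, so we may assume $\mu(e)=m\ge1$ for some edge $e$. Let $\mu'$ be obtained by lowering $\mu(e)$ by one. Then $X(\mu)$ is cut out of $X(\mu')$ by the single equation $\lambda=[t^{m-1}]f_e^{(d)}$. It suffices to derive a contradiction from the assumption that $\lambda$ vanishes on a component $C$ of $X(\mu')$.

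Fix $i\in e$ and write $Y=(Y',v_i)$. For fixed $Y'$, the equations of $X(\mu)$ involving $v_i$ are $M=\sum_{e'\ni i}\mu(e')$ linear forms. Choose a dense open set $C^\circ\subseteq C$ that meets no other component, and on which these forms have constant rank $\rho$.

The fibre of $X(\mu')$ through a point of $C^\circ$, under $Y\mapsto Y'$, is a linear space. It is irreducible, so it lies in $C$. Hence $\lambda$ is a linear combination of the other $M-1$ forms there. Also, the image $B$ of $C^\circ$ has dimension $\dim C-md+\rho$.

As in (1), relations among the $M$ forms correspond to tuples $a=(a_{e'})_{e'\ni i}$ such that

$$a_{e'}\in t^{m-\mu(e')}\mathcal O,\qquad g_a(y_{\bullet\ell})=0\quad(\ell=1,\dots,d).$$

Here $g_a$ is summed over all edges containing $i$. A relation involves $\lambda$ exactly when $a_e$ is a unit. For $Y'\in B$, such relations form a nonempty open subset of a space of dimension $M-\rho$. So the set $Z$ of all these pairs $(Y',a)$ has

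$$\dim Z=\dim C-md+M=m(n-1)d-|\mu|+1+M.\tag{5}$$

We now bound $\dim Z$ in another way. First choose $a$, which takes at most $M$ parameters. Next choose the rows $v_j$ with $j\notin e$. By induction, the edges disjoint from $e$ impose codimension $\sum_{e'\cap e=\emptyset}\mu(e')$ on these rows.

Finally choose, in each column, the entries indexed by $e\setminus i$. Since $H$ is a clutter, the coefficient of their product in $g_a$ is the unit $a_e$. By Lemma 5, each column contributes codimension at least $m$. Thus

$$\dim Z\le M+m(n-1)d-\sum_{e'\cap e=\emptyset}\mu(e')-md.$$

Comparing with (5) gives

$$md+1\le\sum_{e'\cap e\ne\emptyset}\mu(e')\le mD(H),$$

a contradiction.

### 5.4. Sharpness

Let $G=K_{a,b}$. Apply Lemma 1 with $R$ the polynomial ring in the entries of the $a\times d$ matrix $P$ formed by the vectors on the first side. Then

$$Z=\{(P,T):T\text{ is a nonzero }b\times a\text{ matrix with }TP=0\}.$$

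The pairs with $\operatorname{rank}T=1$ form a set of dimension $(a+b-1)+d(a-1)$. Hence $\varepsilon\le d-(a+b-1)$. By Lemma 1 and Theorem A(1), the CI, domain and UFD properties require $d$ to be at least $a+b-1$, $a+b$ and $a+b+1$, respectively. Since $\tau(G)\le D(G)=a+b-1$, all three bounds are sharp. ∎

## 6. Proof of Theorem C

By Section 3, we may assume that $\mathbb K$ is algebraically closed.

### Part (1)

Primality requires $d\ge n$ by [CW, Proposition 4.4], and the stated inequality fails for $d<n$. So assume $d\ge n$. We compute the term $i=n$ of $\delta_1(K_n,d)$ using the stratification of [CS, §3].

Consider $n-1$ pairwise orthogonal vectors, of which $\alpha$ are anisotropic. The others span a totally isotropic space, say of dimension $\beta$, in the orthogonal complement of these $\alpha$ vectors. Put

$$c=n-1-\alpha-\beta,\qquad s=d-\alpha-2\beta .$$

This stratum is nonempty exactly when $\alpha,\beta,c,s\ge0$. Choosing the anisotropic vectors, then the isotropic space, then the remaining vectors, we find that its dimension is

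$$\Big(\alpha d-\tbinom\alpha2\Big)+\Big(\beta(d-\alpha-\beta)-\tbinom{\beta+1}2\Big)+\beta(n-1-\alpha).$$

The linear relations among the vectors form a space of dimension $c$. Adding $c$ and subtracting the result from $(n-1)d-\binom{n-1}2$, we see that the term $i=n$ is the minimum, over strata with $c\geq1$, of

$$cs+\beta-\tbinom{c+1}2=d-n+1+(c-1)s-\tbinom c2.\tag{6}$$

We claim that this minimum is $d-n+1-\binom\gamma2$. The lower bound is clear for $c\le\gamma$. For $c>\gamma$, the condition $\alpha\ge0$ gives

$$s\ge2c-(2n-2-d)\ge2(c-\gamma)-1\ge c-\gamma.$$

The lower bound then follows from $\binom c2-\binom\gamma2\le(c-1)(c-\gamma)$. If $\gamma\ge1$, equality is attained at $c=\gamma$, $s=0$. If $\gamma=0$, it is attained at $c=1$, $\beta=0$.

The term for an index $2\le i<n$ is the same expression with $i$ in place of $n$, and is larger. Therefore

$$\delta_1(K_n,d)=d-n+1-\tbinom\gamma2,$$

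and Proposition 2, together with Theorem A(1), finishes the proof. ∎

### Part (2)

**Necessity.** Primality passes to subgraphs, and for $d=4$ it excludes $K_{1,4}$ and $K_{2,3}$ [CW, Corollary 1.2 and Proposition 4.4]. The cube is excluded in [CW] in characteristic $0$. The following argument works in general.

If the ideal of the cube were prime, its variety would be irreducible of dimension $32-12=20$. Consider configurations with one side in a plane $L$ and the other in $L^\perp$. They form a closed subset of dimension $4+16=20$. It is proper, because one side may be a basis while the other is zero. This is a contradiction.

**Sufficiency.** Let $G$ be a counterexample with the fewest vertices, and put $X=X_G^1(4)$. Then $\Delta\le3$, and every $X^1_{G-i}(4)$ is an integral CI. Also $G$ is connected, since tensor products of domains over an algebraically closed field are domains.

Let $X_i\subseteq X$ be the open set where the vectors at the neighbours of $i$ are independent. It is a vector bundle over a nonempty open subset of $X^1_{G-i}(4)$. So it is integral of dimension $4n-|E|$. If $X_i$ were dense, then $X$ would be an irreducible, generically reduced CI, and hence integral.

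So some component $C$ of $X$ misses some $X_i$. Call a vertex $j$ *good* if $C$ meets $X_j$, and *bad* otherwise. We first show that every vertex is bad.

Suppose $j$ is good. Then $C=\overline{X_j}$ dominates $X^1_{G-j}(4)$. Every vertex $h$ not adjacent to $j$ is then good, as one sees by putting distinct standard basis vectors at the neighbours of $h$ and zero elsewhere. So every good vertex is adjacent to every bad vertex. As $G$ contains neither $K_{1,4}$ nor $K_{2,3}$, this forces $n\le4$. But then $n$ distinct standard basis vectors give a point of $X_j\subseteq C$ that lies in every $X_i$, a contradiction.

Take a general point of $C$, lying on no other component. Let $P_i$ be the span of the vectors at the neighbours of $i$. Since $i$ is bad, $\dim P_i^\perp\ge2$. Varying only $v_i$ within $P_i^\perp$ gives an irreducible subset of $X$ through our point, and this subset must lie in $C$.

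Consequently, at a general point no vector is zero and no two vectors are proportional. So every vertex has degree $3$, and every $P_i$ is a plane.

For an edge $\{i,j\}$, the plane $P_i$ is spanned by the vectors at the two neighbours of $i$ other than $j$. The three vectors stay dependent as $v_j$ varies in $P_j^\perp$. Hence $P_i=P_j^\perp$. By connectedness, there is a plane $L$ such that the $P_i$ alternate between $L$ and $L^\perp$ along edges. Moreover $v_i\in P_i^\perp$ for all $i$, and

$$\dim C\ge4n-|E|=5n/2.$$

If $G$ is not bipartite, then $L=L^\perp$. Such planes form a one-dimensional family. In characteristic $\ne2$ they are the rulings of a smooth quadric surface. In characteristic $2$ they are the planes with $\langle\mathbf 1\rangle\subset L\subset\mathbf 1^\perp$, where $\mathbf 1=(1,1,1,1)$. So $5n/2\le2n+1$, which is impossible for a cubic graph.

If $G$ is bipartite, then $5n/2\le2n+4$, so $n\le8$. The only cubic bipartite graphs with at most $8$ vertices are $K_{3,3}$, which contains $K_{2,3}$, and the cube. Both are excluded. ∎
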